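\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\bP}{{\bf P}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bA}{{\bf A}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cC}{{\cal C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{{\rm d}}

\title{A Short Proof of the Batyrev--Cox Theorem\\
on Hypersurfaces in Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The aim of this note is to give a short proof of the theorem of
Batyrev and Cox \cite{BC} which expresses the Hodge structure of an
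ample toric hypersurface through its Jacobian ring. The model for that
theorem is a smooth hypersurface $\{f=0\}\subset\bP^d$, for which
Griffiths \cite{Gri} identified the primitive Hodge components with
graded pieces of
\[ \bC[z_1,\dots,z_{d+1}]/\langle \partial f/\partial z_1,\dots,
\partial f/\partial z_{d+1}\rangle . \]
Weighted projective spaces were treated in \cite{Dol,St1}.

A complete simplicial toric variety $\bP$ of dimension $d$ is the
quotient of an open set $U\subset\bA^n$ by a diagonalizable group $\bD$
\cite{Cox1}, and a hypersurface $X\subset\bP$ is given by a polynomial
$f$ on $\bA^n$ which is homogeneous of some degree $\beta$ in the class
group. For $X$ ample and quasi-smooth, Theorem 10.6 of \cite{BC} gives
an isomorphism
\[ Gr_F^p\,H^d(\bP\setminus X)\cong R(f)_{(d-p+1)\beta-\beta_0}, \]
where $R(f)$ is the Jacobian ring and $\beta_0$ is the anticanonical
class. Theorem 10.13 there deduces the primitive cohomology of $X$. We
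prove both theorems, with the same isomorphism. We do not need $X$ to
be Cartier.

The original proof resolves $\Omega^p_\bP(\log X)$ by forms with poles
of increasing order, proves the Bott--Steenbrink--Danilov vanishing
theorem, finds generators for the $(d-1)$-forms with poles on $X$, and
differentiates them. Two of these steps have known shortcuts. The
vanishing theorem has a quick proof by multiplication maps
\cite{Mus,Fuj}, and generators can be obtained from the generalized
Euler sequence \cite[\S12]{BC}. Ikeda's extension to degenerating
families \cite{Ike} also rests on Bott vanishing and the Euler sequence,
and conditions of the same two kinds are the hypotheses in
\cite[\S2]{HLYY}.

Our proof uses no pole order resolution, no Bott vanishing, no Euler
sequence and no generators. We stay on $U$ and consider the forms killed
by those Euler vector fields which annihilate $f$. Multiplication by
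$\dd f$ acts on these forms and resolves $\Omega^p_\bP(\log X)$. A single
induction shows both that the terms of the resolution are acyclic and
that their sections come from polynomial forms on $\bA^n$. The last map
of the resolution is then visibly the presentation of $R(f)$. The only
vanishing theorem quoted is Serre's.

The ingredients have precedents. For smooth $\bP$, our resolution is
Green's Koszul complex \cite{Gre}, built from the first order
differential operators on $\cO(X)$, written in homogeneous coordinates.
Lemma \ref{van} and its proof are due to Musta\c{t}\u{a} \cite{Mus}.
Iterated contraction with Euler fields appears in \cite{Cox2,Vil,PP}; the
last two papers take the Batyrev--Cox theorem as an input. The twisted
differential in Proposition \ref{explicit} goes back to Dwork, and is
used in a similar way in \cite{Dim,AS,PP}. Section 5 is the argument of
\cite{BC}, repeated for completeness. The contribution of this note is
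to combine Propositions \ref{contract} and \ref{koszul}, which together
replace Sections 5--9 and the first half of Section 10 of \cite{BC} in
the proof of the theorem.

The material is arranged as follows.
\medskip

{\em Section 1.} We fix notation and write logarithmic forms in
homogeneous coordinates.

{\em Sections 2 and 3.} These contain the two steps of the proof, namely
the induction on Euler fields and the Koszul resolution.

{\em Section 4.} We read off $Gr_F^pH^d(\bP\setminus X)$, and then check
that the isomorphism is given by the classical formula.

{\em Section 5.} We pass from $\bP\setminus X$ to $X$.

\section{Homogeneous forms and Euler vector fields}

Let $\Sigma$ be a complete simplicial fan of dimension $d\ge1$ in
$N_{\bf R}$, let $e_1,\dots,e_n\in N$ be the primitive generators of its
rays, and let $M$ be the lattice dual to $N$. The class group of
$\bP=\bP_\Sigma$ is $Cl=\bZ^n/M$, where $m\in M$ is embedded as
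$(\langle m,e_i\rangle)_i$. It grades $S=\bC[z_1,\dots,z_n]$. Put
$\beta_i=\deg z_i$, $\beta_I=\sum_{i\in I}\beta_i$ and
$\beta_0=\beta_1+\dots+\beta_n$. The grading corresponds to an action of
$\bD={\rm Hom}(Cl,\bC^*)$ on $\bA^n$.

We recall the quotient construction from \cite{Cox1}. For
$\sigma\in\Sigma$ let
\[ U_\sigma=\{z\in\bA^n : z_i\ne0\ \hbox{whenever}\ e_i\notin\sigma\},
\qquad U=\bigcup_\sigma U_\sigma . \]
There is a geometric quotient $\pi:U\to\bP$ by $\bD$, and $U_\sigma$ is
the inverse image of the affine chart $\bA_\sigma\subset\bP$. For
$\alpha\in Cl$, the degree $\alpha$ part $\cO(\alpha)$ of $\pi_*\cO_U$ is
the coherent sheaf of a Weil divisor of class $\alpha$, and
$H^0(\bP,\cO(\alpha))=S_\alpha$. If $\gamma$ is Cartier, then
$\cO(\alpha+\gamma)\cong\cO(\alpha)\otimes\cO(\gamma)$.

\begin{defn}
{\rm A class $\beta$ is {\em ample} if some positive multiple of it is
the class of an ample Cartier divisor. The hypersurface $X\subset\bP$
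defined by $f\in S_\beta$ is {\em quasi-smooth} if $f$ and its partial
derivatives have no common zero in $U$. We write
$J(f)=\langle\partial f/\partial z_1,\dots,\partial f/\partial z_n\rangle$
and $R(f)=S/J(f)$.}
\end{defn}

From now on $\beta$ is ample and $X$ is quasi-smooth. Cohomology of
spaces is taken with complex coefficients.

\begin{defn}
{\rm Give $\dd z_i$ the degree $\beta_i$. We denote by $\cE^j(k)$ the
degree $k\beta$ part of $\pi_*\Omega^j_U$. Thus
\[ \cE^j(k)=\bigoplus_{|I|=j}\cO(k\beta-\beta_I)\,\dd z_I ,\qquad
H^0(\bP,\cE^j(k))=(\Omega^j_S)_{k\beta}, \]
where $\Omega^j_S$ is the module of polynomial $j$-forms on $\bA^n$.}
\end{defn}

The Lie algebra of $\bD$ is
\[ \g={\rm Hom}(Cl,\bC)=\{\phi\in\bC^n:\textstyle\sum_i\phi_ie_i=0\}, \]
and $\phi$ acts by the {\em Euler vector field}
$\sum_i\phi_iz_i\,\partial/\partial z_i$. If $\sigma\in\Sigma$ has
dimension $d$, then its generators are a basis of $N_\bC$. Hence
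\begin{equation}\label{proj}
\phi\mapsto(\phi_i)_{e_i\notin\sigma}\quad
\hbox{is an isomorphism}\quad\g\cong\bC^{n-d}.
\end{equation}

Put $r=n-d-1$. An ample class is not torsion, so $\g$ has a basis
$\phi^0,\dots,\phi^r$ with $\phi^0(\beta)=1$ and $\phi^s(\beta)=0$ for
$s\ge1$. Let $\iota_s$ denote contraction with the Euler field of
$\phi^s$. These operators preserve degrees and anticommute. On forms of
degree $\alpha$, Cartan's formula reads
\begin{equation}\label{cartan}
\iota_s\dd+\dd\iota_s=\phi^s(\alpha).
\end{equation}
In particular $\iota_0\dd f=f$ and $\iota_s\dd f=0$ for $s\ge1$, so that
\begin{equation}\label{euler}
\iota_s(\dd f\wedge\eta)+\dd f\wedge\iota_s\eta=
\begin{cases} f\eta & \hbox{if } s=0,\\ 0 & \hbox{if } s\ge1.\end{cases}
\end{equation}
Since $f=\iota_0\dd f$ lies in $J(f)$, the partial derivatives alone have
no common zero in $U$.

Pull-back by $\pi$ identifies rational forms on $\bP$ with rational forms
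on $U$ which have degree $0$ and are killed by $\iota_0,\dots,\iota_r$.
As usual on a $V$-manifold, a form is a section of
$\Omega^p_\bP(\log X)$ when it has logarithmic poles along $X$ in the
smooth uniformizing charts. Upstairs this means the following.

\begin{lem}\label{log}
A rational $p$-form $\omega$ on $\bP$ is a section of
$\Omega^p_\bP(\log X)$ over an open set $V$ if and only if $f\omega$ and
$\dd f\wedge\omega$ are regular on $\pi^{-1}(V)$.
\end{lem}

\proof For $\sigma$ of dimension $d$, the uniformizing chart of
$\bA_\sigma$ is the slice $W\cong\bC^d$ on which $z_i=1$ for all
$e_i\notin\sigma$. By (\ref{proj}), the action map $\bD\times W\to
U_\sigma$ is \'etale and surjective. Under this map $\omega$ becomes the
pull-back of $\omega|_W$, and $f$ becomes a unit times $f|_W$. So
$f|_W=0$ is a smooth divisor, and our condition says that $f\omega$ and
$\dd f\wedge\omega$ are regular on $W$. This is the definition of a
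logarithmic pole. \qed

Finally we recall the Hodge filtration \cite[\S1]{St2}. Restriction of
forms identifies the hypercohomology of $\Omega^\bullet_\bP(\log X)$ with
$H^\bullet(\bP\setminus X)$, the filtration $F^p$ is induced by
$\Omega^{\ge p}_\bP(\log X)$, and the resulting spectral sequence
degenerates at $E_1$. Therefore
\begin{equation}\label{hodge}
Gr_F^p\,H^{p+q}(\bP\setminus X)\cong H^q(\bP,\Omega^p_\bP(\log X)).
\end{equation}

\section{Contraction and vanishing}

A sheaf on $\bP$ is called {\em acyclic} if its higher cohomology is
zero. Throughout this section $k\ge1$.

\begin{lem}\label{van}
{\rm (\cite{Mus})} The sheaves $\cE^j(k)$ are acyclic.
\end{lem}

\proof The sections of $\cO(\alpha)$ over $\bA_\tau$ are spanned by the
Laurent monomials $z^a$ of degree $\alpha$ with $a_i\ge0$ for all
$e_i\in\tau$. Hence the \v Cech complex of $\cO(\alpha)$ for the affine
cover $\{\bA_\sigma\}$ is a direct sum of complexes $C(a)$, one for each
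Laurent monomial $z^a$ of degree $\alpha$, and $C(a)$ depends up to
isomorphism only on the set $\{i:a_i<0\}$.

Fix $I$, and let $\epsilon\in\{0,1\}^n$ be its indicator vector. By
Serre's vanishing theorem there is an $l\ge1$ such that $lk\beta$ is
Cartier and $\cO(-\beta_I)\otimes\cO(lk\beta)$ is acyclic. If $z^a$ has
degree $k\beta-\beta_I$, put $b=l(a+\epsilon)-\epsilon$. Then $z^b$ has
degree $lk\beta-\beta_I$, and $b_i<0$ exactly when $a_i<0$. So
$C(a)\cong C(b)$ has no higher cohomology, and $\cO(k\beta-\beta_I)$ is
acyclic. \qed

\begin{defn}
{\rm For $0\le s\le r$, let $\cE^j_s(k)\subset\cE^j(k)$ be the subsheaf
of forms killed by $\iota_1,\dots,\iota_s$. We put
$\cK^j(k)=\cE^j_r(k)$. Note that no condition involving $\iota_0$ is
imposed.}
\end{defn}

\begin{prop}\label{contract}
All the sheaves $\cE^j_s(k)$ are acyclic. For $1\le s\le r$, the map
$\iota_s:\cE^{j+1}_{s-1}(k)\to\cE^j_s(k)$ is surjective, both on sheaves
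and on global sections.
\end{prop}

\proof We use induction on $s$, the case $s=0$ being Lemma \ref{van}. Let
$\sigma$ have dimension $d$. By (\ref{proj}), some linear combination
$\lambda$ of the forms $\dd z_i/z_i$ with $e_i\notin\sigma$ satisfies
$\iota_s\lambda=1$ and $\iota_t\lambda=0$ for $t\ne s$. It is regular on
$U_\sigma$ and has degree $0$. If $\eta$ is a section of $\cE^j_s(k)$ over
an open subset of $\bA_\sigma$, then $\lambda\wedge\eta$ is a section of
$\cE^{j+1}_{s-1}(k)$, and $\iota_s(\lambda\wedge\eta)=\eta$. This gives
an exact sequence
\[ 0\to\cE^{j+1}_s(k)\to\cE^{j+1}_{s-1}(k)
\stackrel{\iota_s}{\longrightarrow}\cE^j_s(k)\to0 . \]
The middle term is acyclic by induction. So for $q\ge1$ we have
\[ H^q(\bP,\cE^j_s(k))\cong H^{q+1}(\bP,\cE^{j+1}_s(k))\cong
H^{q+2}(\bP,\cE^{j+2}_s(k))\cong\cdots, \]
and these groups vanish because there are no forms of order greater than
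$n$. In particular $H^1(\bP,\cE^{j+1}_s(k))=0$, which gives surjectivity
on global sections. \qed

To normalize the composite of these contractions, choose a basis
$m_1,\dots,m_d$ of $M$. The form $\Omega_0$ of \cite[\S9]{BC}, which is
well defined up to sign, is
\[ \Omega_0=z_1\cdots z_n\,\bigwedge_{j=1}^d
\Bigl(\sum_{i=1}^n\langle m_j,e_i\rangle\frac{\dd z_i}{z_i}\Bigr). \]
The $d$ factors of the wedge product are a basis of the annihilator
$\g^\perp$ in the span of the $\dd z_i/z_i$. Put
$\dd z=\dd z_1\wedge\dots\wedge\dd z_n$. Then
$\iota_0\cdots\iota_r(\dd z/z_1\cdots z_n)$ is a nonzero element of the
line $\Lambda^d\g^\perp$. Hence there is a unique $c\in\bC^*$ for which
the operator $\iota=c\,\iota_1\cdots\iota_r$ satisfies
\[ \iota_0\,\iota(\dd z)=\Omega_0 . \]
Neither $\cK^j(k)$ nor $\iota$ depends on the choice of
$\phi^0,\dots,\phi^r$.

\begin{coro}\label{sections}
The sheaf $\cK^j(k)$ is acyclic, and it is zero for $j>d+1$. The map
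\[ \iota:(\Omega^{j+r}_S)_{k\beta}\to H^0(\bP,\cK^j(k)) \]
is surjective, and for $j=d+1$ it is bijective.
\end{coro}

\proof By Proposition \ref{contract}, the map
$\iota:\cE^{j+r}(k)\to\cK^j(k)$ is surjective on sheaves and on global
sections. Now use $d+1+r=n$, $\Omega^n_S=S\,\dd z$ and
$\iota(\dd z)\neq0$. \qed

\section{The Koszul resolution of logarithmic forms}

By (\ref{euler}), multiplication by $\dd f$ anticommutes with
$\iota_1,\dots,\iota_r$. It therefore maps $\cK^j(k)$ to
$\cK^{j+1}(k+1)$.

\begin{prop}\label{koszul}
For $0\le p\le d$, there is an exact sequence
\[ 0\to\Omega^p_\bP(\log X)\to\cK^{p+1}(1)\to\cK^{p+2}(2)\to\cdots\to
\cK^{d+1}(d-p+1)\to0 \]
in which each map is $\eta\mapsto\dd f\wedge\eta$.
\end{prop}

\proof If $\omega$ is a section of $\Omega^p_\bP(\log X)$, then
$\dd f\wedge\omega$ lies in $\cK^{p+1}(1)$ by Lemma \ref{log} and
(\ref{euler}). The first map is injective because
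$\iota_0(\dd f\wedge\omega)=f\omega$. The sequence is clearly a complex,
and since $\cK^{d+2}(k)=0$, every section of its last term is killed by
$\dd f$. So it remains to show that a local section $\eta$ of
$\cK^{p+k}(k)$ with $\dd f\wedge\eta=0$ comes locally from the preceding
term.

If $k=1$, put $\omega=\iota_0\eta/f$. This form has degree $0$ and is
killed by $\iota_0,\dots,\iota_r$. Also $f\omega$ is regular, and
$\dd f\wedge\omega=\eta$ by (\ref{euler}). Thus $\omega$ is logarithmic by
Lemma \ref{log}.

If $k\ge2$, work over $\bA_\sigma$. The partial derivatives of $f$ have
no common zero on the affine variety $U_\sigma$, so
$\sum_ig_i\,\partial f/\partial z_i=1$ for some regular functions $g_i$ on
$U_\sigma$. Taking homogeneous parts, we may assume that
$\deg g_i=\beta_i-\beta$. Contraction with
$v=\sum_ig_i\,\partial/\partial z_i$ lowers degrees by $\beta$ and
anticommutes with each $\iota_s$. Hence $\iota_v\eta$ lies in
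$\cK^{p+k-1}(k-1)$, and $\iota_v\dd f=1$ gives
$\eta=\dd f\wedge\iota_v\eta$. \qed

\section{Cohomology of the complement}

The main theorem can now be read off from the last two terms of the
resolution.

\begin{theo}\label{main1}
Let $X$ be a quasi-smooth hypersurface in a complete simplicial toric
variety $\bP$ of dimension $d$, defined by $f\in S_\beta$ with $\beta$
ample. For $0\le p\le d$ there is a canonical isomorphism
\[ Gr_F^p\,H^d(\bP\setminus X)\cong R(f)_{(d-p+1)\beta-\beta_0}. \]
Moreover $H^j(\bP\setminus X)=0$ for $j>d$.
\end{theo}

\proof Put $k=d-p+1$. By Corollary \ref{sections}, Proposition
\ref{koszul} is an acyclic resolution of $\Omega^p_\bP(\log X)$ of length
$d-p$. Together with (\ref{hodge}), this proves the last assertion. For
$p<d$ it also gives
\[ Gr_F^p\,H^d(\bP\setminus X)\cong
\frac{H^0(\bP,\cK^{d+1}(k))}{\dd f\wedge H^0(\bP,\cK^d(k-1))}\cong
\frac{(\Omega^n_S)_{k\beta}}{\dd f\wedge(\Omega^{n-1}_S)_{(k-1)\beta}}, \]
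where the second isomorphism comes from Corollary \ref{sections} and the
fact that $\iota$ commutes with $\dd f\wedge{}$ up to sign. Since
$\Omega^n_S=S\,\dd z$ and $\dd f\wedge\Omega^{n-1}_S=J(f)\,\dd z$, the
last quotient is $R(f)_{k\beta-\beta_0}$.

For $p=d$ the resolution has one term, and we obtain
$(\Omega^n_S)_\beta$. The formula still holds because
$(\Omega^{n-1}_S)_0=0$. Indeed $n\ge2$, and $S_0=H^0(\bP,\cO)=\bC$ shows
that no nonconstant monomial has degree $0$. \qed

The next result is not needed for the theorem. It shows that, up to a
nonzero factor, our isomorphism is the one found in \cite{Gri,BC}.

\begin{prop}\label{explicit}
Let $k=d-p+1$ and $A\in S_{k\beta-\beta_0}$. The class of the form
$(k-1)!\,A\Omega_0/f^k$ lies in $F^pH^d(\bP\setminus X)$, and its image
in $Gr_F^p$ corresponds to $A$ under Theorem \ref{main1}.
\end{prop}

\proof By (\ref{cartan}), $\dd$ maps $\cK^j(l)$ to $\cK^{j+1}(l)$. So we
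have complexes $\cC_0\supset\dots\supset\cC_{d+1}=0$ with terms and
differential
\[ \cC_p^j=\bigoplus_{1\le l\le j-p+1}\cK^{j+1}(l),\qquad
\delta\eta=\dd f\wedge\eta-\dd\eta . \]
The map $\omega\mapsto\dd f\wedge\omega$ is a morphism of complexes
$\Omega^\bullet_\bP(\log X)\to\cC_0$ which sends forms of order at least
$p$ into $\cC_p$. On graded pieces it gives the resolutions of
Proposition \ref{koszul}, so it is a filtered quasi-isomorphism.

For $\eta\in\cK^{j+1}(l)$, let $\Phi(\eta)=(l-1)!\,\iota_0\eta/f^l$, which
is a $j$-form on $\bP\setminus X$. Applying (\ref{cartan}) to the degree
$0$ form $\eta/f^l$ gives
\[ \dd\Phi(\eta)=-(l-1)!\,\iota_0\,\dd(\eta/f^l)=\Phi(\delta\eta), \]
and (\ref{euler}) gives $\Phi(\dd f\wedge\omega)=\omega$ for logarithmic
$\omega$. Hence $\Phi$ induces the identification of the hypercohomology
of $\cC_0$ with $H^\bullet(\bP\setminus X)$, and $\cC_p$ induces $F^p$.
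Now $\eta=\iota(A\,\dd z)\in H^0(\bP,\cK^{d+1}(k))$ is a $d$-cocycle of
$\cC_p$. Its class for $\cC_p/\cC_{p+1}$ is the one attached to $A$ in
the proof of Theorem \ref{main1}, and
$\Phi(\eta)=(k-1)!\,A\Omega_0/f^k$. \qed

\section{Primitive cohomology of the hypersurface}

Let $i:X\to\bP$ be the inclusion. Both $X$ and $\bP$ are projective
$V$-manifolds, so their cohomology has a pure Hodge structure and
satisfies Poincar\'e duality. We use three standard facts.
\begin{enumerate}
\item The Gysin sequence
\[ \cdots\to H^{j-2}(X)(-1)\stackrel{i_!}{\to}H^j(\bP)\to
H^j(\bP\setminus X)\to H^{j-1}(X)(-1)\stackrel{i_!}{\to}\cdots \]
is an exact sequence of mixed Hodge structures. The map $i_!$ is
Poincar\'e dual to $i^*$, and $i_!i^*$ is cup product with $[X]$
\cite{St2,PS}.
\item (Hard Lefschetz) Cup product with $[X]^m$ is an isomorphism from
$H^{d-m}(\bP)$ to $H^{d+m}(\bP)$ \cite[Theorem 12.5.8]{CLS}.
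\item The cohomology of $\bP$ is spanned by classes of algebraic cycles
\cite[Theorem 12.5.3]{CLS}. Hence it vanishes in odd degrees, and
$H^{2m}(\bP)$ has type $(m,m)$.
\end{enumerate}

\begin{defn}
{\rm We put $PH^{d-1}(X)=H^{d-1}(X)/i^*H^{d-1}(\bP)$ and denote its Hodge
components by $PH^{p,d-1-p}(X)$, $0\le p\le d-1$.}
\end{defn}

\begin{theo}\label{main2}
Under the hypotheses of Theorem \ref{main1}, there is a canonical
isomorphism
\[ R(f)_{(d-p)\beta-\beta_0}\cong PH^{p,d-1-p}(X) \]
for each $p\ne d/2-1$. If $d$ is even, there is also an exact sequence
\[ 0\to H^{d-2}(\bP)\stackrel{\cup[X]}{\longrightarrow}H^d(\bP)\to
R(f)_{(d/2+1)\beta-\beta_0}\to PH^{d/2-1,d/2}(X)\to0 . \]
\end{theo}

\proof Since $\bP\setminus X$ has no cohomology above degree $d$, the map
$i_!:H^d(X)\to H^{d+2}(\bP)$ is bijective. So is its dual
$i^*:H^{d-2}(\bP)\to H^{d-2}(X)$. This identifies
$i_!:H^{d-2}(X)\to H^d(\bP)$ with cup product by $[X]$ on $H^{d-2}(\bP)$,
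which is injective by Hard Lefschetz for $m=2$.

By Hard Lefschetz for $m=1$, the map
$i_!i^*:H^{d-1}(\bP)\to H^{d+1}(\bP)$ is bijective. Therefore
$H^{d-1}(X)=i^*H^{d-1}(\bP)\oplus\ker i_!$, and
$\ker i_!\cong PH^{d-1}(X)$. The Gysin sequence thus yields
\[ 0\to H^{d-2}(\bP)(-1)\stackrel{\cup[X]}{\longrightarrow}H^d(\bP)\to
H^d(\bP\setminus X)\to PH^{d-1}(X)(-1)\to0 . \]
Apply the exact functor $Gr_F^{p+1}$. The first two terms are unchanged
if $p+1=d/2$ and become zero otherwise. The third becomes
$R(f)_{(d-p)\beta-\beta_0}$ by Theorem \ref{main1}, and the fourth
becomes $PH^{p,d-1-p}(X)$. \qed

\begin{rem}
{\rm Ampleness enters Theorem \ref{main1} through the projectivity of
$\bP$, the choice of $\phi^0$ and Lemma \ref{van}. For a weighted
projective space $r=0$, so the induction in Proposition \ref{contract} is
empty and $\cK^j(k)=\cE^j(k)$. That induction is thus the whole
difference between the toric case and the classical one.}
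\end{rem}

\end{document}
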